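\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fi}{\mathrm{F}}
\newcommand{\Gr}{\mathrm{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
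\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Characteristic Varieties of Simple Modules]
{Generic Perturbations and Characteristic Varieties of Simple Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be the $n^{\text{th}}$ Weyl algebra in characteristic zero, $n\ge2$.
We show that every element of $W$, whatever its degree and its symbol,
generates a maximal left ideal once a generic operator of degree $3$ is added to it.
The same holds for every square system of operators, and the number $3$ cannot be lowered.

As a consequence, we determine for each weight vector the characteristic varieties of the
complex simple modules of dimension $2n-1$: they are precisely the hypersurfaces defined by a
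weighted homogeneous polynomial of positive degree.
For $n=2$ this covers all non-holonomic simple modules.

As a further application, every finitely generated torsion module of projective dimension one
over the complex Weyl algebra deforms to simple modules.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $n\ge2$ and let $W$ be the $n^{\text{th}}$ Weyl algebra over a field $K$ of
characteristic $0$. Each weight vector $\omega$ in
$\Omega=\{\omega\in\NN_0^{2n}\mid\omega_i+\omega_{n+i}>0\text{ for all }i\}$
filters $W$, with graded ring $K[X,Y]=K[X_1,\ldots,X_n,Y_1,\ldots,Y_n]$.
It attaches to a finitely generated left module $M$ a characteristic variety
$\cV^\omega(M)=\Var(0:\Gr^\omega M)$ of dimension $\GKdim M$.
Boldini~\cite{Bol} studies how these varieties vary with $\omega$ when $M$ is given.
We ask which varieties occur when $M$ is simple.

The main result of this paper is the following.
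Let $P$ be an \emph{arbitrary} $r\times r$ matrix over $W$.
Let $R$ be an $r\times r$ matrix of operators of total degree $3$ whose coefficients are
algebraically independent over a field of definition of $P$. Then
\begin{equation}\tag{A}\label{A}
W^r/W^r(P+R)\ \text{ is a simple module of Gelfand--Kirillov dimension } 2n-1.
\end{equation}
For $r=1$ this says that the left ideal $W(P+R)$ is maximal.
The degree of $R$ depends neither on $P$ nor on $n$ nor on $r$,
and \eqref{A} is false with $2$ in place of $3$.

The first non-holonomic simple modules were found by Stafford~\cite{Sta2},
who exhibited a principal maximal left ideal of $W$.
Bernstein and Lunts~\cite{BL} for $n=2$, and Lunts~\cite{Lun} for all $n$, proved that an operator
generates a maximal left ideal if its symbol by total degree is a very general form of degree at
least $4$; cubic symbols were later studied by McCune.
Further examples come from operators of order one, see \cite{BL,Cou,Per2}; a survey is in~\cite{Bel}.
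The method of \cite{BL,Lun} consists in showing that the characteristic variety contains no smaller
involutive cone. It says nothing about a symbol such as $X_1^4$ or $(Y_1^2+\dots+Y_n^2)^2$.
In \eqref{A}, on the contrary, all terms of degree greater than $3$ may be prescribed.
So, over $\CC$,
\begin{equation}\tag{B}\label{B}
\begin{gathered}
\text{every non-zero form of degree at least $4$ is the symbol}\\
\text{of an operator that generates a maximal left ideal.}
\end{gathered}
\end{equation}
This leads to a classification. For each $\omega\in\Omega$ we have, again over $\CC$,
\begin{equation}\tag{C}\label{C}
\begin{split}
&\{\cV^\omega(M)\mid M\text{ simple},\ \GKdim M=2n-1\}\\
&\qquad=\{\Var(F)\mid F\ne0\text{ is $\omega$-homogeneous of positive degree}\}.
\end{split}
\end{equation}
All weights can even be treated at once. If $F$ is any polynomial that involves all $2n$
indeterminates and $\tau^\omega(F)$ denotes its leading form by $\omega$-degree, then there is a
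simple module $M$ with
\begin{equation}\tag{D}\label{D}
\cV^\omega(M)=\Var(\tau^\omega(F))\quad\text{for all }\omega\in\Omega.
\end{equation}

The proof of \eqref{A} rests on a choice of weights. We regard the coefficients of $R$ as central
variables and make them so heavy that $P$ disappears from the symbol.
A quotient module of too small a dimension then yields a large family of Hamiltonians of degree at
most $3$, each with a trajectory whose Zariski closure is small.
We show that no such family exists by cutting it with a linear space of Hamiltonians whose
equations of motion are linear.
Two ingredients are borrowed. The determinants by which we detect small trajectories are the
extactic determinants of Lagutinskii and Pereira, see~\cite{Per1}.
The use of inhomogeneous linear equations to exclude invariant subvarieties goes back to
Shamsuddin, and was applied to Weyl algebras by Coutinho~\cite{Cou}.

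In Section~\ref{sec1} we introduce filtrations with parameters.

Section~\ref{sec2} estimates how often the solutions of certain linear differential systems are
algebraically dependent.

In Section~\ref{sec3} we deduce the bound on families of small trajectories.

In Section~\ref{sec4} we prove \eqref{A}.

Section~\ref{sec5} contains the proofs of \eqref{B}, \eqref{C}, \eqref{D}.

Finally, Section~\ref{sec6} deals with deformations and solutions, and lists what remains open.

\section{Filtrations with Parameters}\label{sec1}

\noindent
Throughout the paper $n\ge2$, fields have characteristic $0$, and modules are left modules.
For filtered rings and modules we follow \cite[Section~1]{Bol}.

\begin{notation}
The Weyl algebra $W_k$ over a field $k$ has generators
$\xi_1,\ldots,\xi_n$, $\partial_1,\ldots,\partial_n$, with $[\partial_i,\xi_j]=\delta_{ij}$.
For $\alpha=(\lambda,\mu)\in\NN_0^n\times\NN_0^n$ we put $z^\alpha=\xi^\lambda\partial^\mu$ and
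$Z^\alpha=X^\lambda Y^\mu$. These monomials have \emph{degree} $|\alpha|$, the sum of the entries
of $\alpha$. To a polynomial $f$ in $X,Y$ belongs the derivation
\[
H_f=\sum_{i=1}^n\Bigl(\frac{\partial f}{\partial Y_i}\frac{\partial}{\partial X_i}
-\frac{\partial f}{\partial X_i}\frac{\partial}{\partial Y_i}\Bigr).
\]
For an $r\times r$ matrix $Q$ over a ring $A$ we put $\coker Q=A^r/A^rQ$, where $A^r$ consists of
rows. Each quotient of $\coker Q$ is generated by the entries of a column $u$ with $Qu=0$.
\end{notation}

\begin{definition}\label{filtration}
Let $S=k[a_1,\ldots,a_m]$ be a polynomial ring with field of fractions $\kappa$,
and put $\cW=S\otimes_kW_k\subseteq W_\kappa$.
We give each $\xi_i$ and $\partial_i$ the weight $1$ and each $a_i$ some positive integer weight.
Let $\Fi_e\cW$ be the $k$-span of the monomials of weight at most $e$.
This filtration has graded ring $S[X,Y]$.
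If $v\in\Fi_e\cW$ and $w\in\Fi_{e'}\cW$ have the classes $f$ and $g$ in the degrees $e$ and $e'$,
then $[v,w]\in\Fi_{e+e'-2}\cW$, and its class in degree $e+e'-2$ is $H_f(g)$.
\end{definition}

\begin{reminder}\label{variety}
Let $\cN$ be a $\cW$-module with generators $u_1,\ldots,u_r$, and let $p_1,\ldots,p_r\in\ZZ$.
Then $\Fi_e\cN=\sum_\mu\Fi_{e-p_\mu}\cW\,u_\mu$ is a good filtration.
The closed set $\cV(\cN)=\Var(0:\Gr\cN)$ of $\Spec S[X,Y]$ is independent of these choices,
and $\cV(\cN')\subseteq\cV(\cN)$ for every submodule $\cN'$; see \cite[Section~1]{Bol}.
Since all weights are positive, $\dim_k\Fi_e\cN=O(e^{\dim\cV(\cN)})$.
\end{reminder}

\begin{lemma}\label{graded}
Consider $\cW$ with the filtration of \ref{filtration}, or $W_k$ with the filtration by a weight
$\omega\in\Omega$. Let $Q$ be a square matrix with entries in $\Fi_e$, and let $f$ be the matrix
of their classes in degree $e$. If $\det f\ne0$, then $\Gr(\coker Q)=\coker f$,
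where the canonical generators are placed in degree $0$.
\end{lemma}

\begin{proof}
If a row $T\ne0$ has the leading form $\overline T$, then $\overline Tf\ne0$.
So $\overline Tf$ is the leading form of $TQ$.
\end{proof}

\begin{lemma}\label{growth}
Let $N\ne0$ be a $W_\kappa$-module with generators $u_1,\ldots,u_r$ and of Gelfand--Kirillov
dimension $d$ over $\kappa$. Put $\cN=\sum_\mu\cW u_\mu$. Then $\dim\cV(\cN)\ge m+d$.
\end{lemma}

\begin{proof}
We place the $u_\mu$ in degree $0$. There is $\varepsilon>0$ such that, for $e\gg0$, at least
$\varepsilon e^d$ of the elements $z^\alpha u_\mu$ with $|\alpha|\le e$ are linearly independent
over $\kappa$, and $S$ has at least $\varepsilon e^m$ monomials of weight at most $e$.
The products are linearly independent over $k$ and lie in $\Fi_{2e}\cN$.
We conclude by \ref{variety}.
\end{proof}

\section{Linear Differential Systems}\label{sec2}

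\noindent
In this section we work over $\CC$, and a prime denotes $d/dt$.
For Picard--Vessiot theory we refer to \cite[Chapter~1]{PS}.
A subset of a vector space is said to have \emph{codimension at least $c$} if it lies in a
countable union of closed subvarieties of codimension at least $c$.
Such a set contains no non-empty locally closed set of smaller codimension.

\begin{definition}\label{systems}
Let $\cA$ be the $6$-dimensional space of the matrices $A=A_0+tA_1$ with
$A_0,A_1\in\mathfrak{sl}_2(\CC)$.
Let $\cB$ be the $10$-dimensional space of the pairs $(A,b)$, where $A\in\cA$ and
$b\in\CC[t]^2$ is a column of degree at most $1$.
We denote by $w_{A,b}\in\CC[[t]]^2$ the solution of
\begin{equation}\label{ode}
w'=Aw+b
\end{equation}
that vanishes at $t=0$, and by $V_A\subseteq\CC[[t]]^2$ the plane of solutions of $y'=Ay$.
As $A$ has trace zero, for all $y\in V_A$ and all columns $w$ we have
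\begin{equation}\label{wronski}
\det(y,w)'=\det(y,w'-Aw).
\end{equation}

Up to and including \ref{one system} we fix a Picard--Vessiot extension $L\subseteq\CC((t))$ of
$\CC(t)$. The \emph{defect} of $(A,b)$ over $L$ is the number $2-\trdeg_LL(w_{A,b})$.
We write $E_A$ for the Picard--Vessiot extension of $\CC(t)$ generated by $L$ and by the entries of
the elements of~$V_A$.
\end{definition}

\begin{lemma}\label{det}
Every fibre of the map $\cA\to\CC[t]$, $A\mapsto\det A$, has dimension at most~$3$.
\end{lemma}

\begin{proof}
The nilpotent cone of $\mathfrak{sl}_2(\CC)$ contains no plane.
So $\det A=0$ means that $A_0$ and $A_1$ are multiples of a single nilpotent matrix, and the fibre
over $0$ has dimension $3$. The map is homogeneous, so this fibre contains the cone at infinity of
every other fibre.
\end{proof}

\begin{remark}\label{scalar}
After a constant change of basis of determinant $1$ the matrix $A_1$ is upper triangular.
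Then $A=\left(\begin{smallmatrix}a&p\\q&-a\end{smallmatrix}\right)$ with $q\in\CC$ and
$a'=\beta\in\CC$. The second entry $v$ of any solution of $y'=Ay$ satisfies
\[
v''=Uv,\qquad\text{where}\quad U=a^2+pq-\beta=-\det A-\beta.
\]
The coefficient of $t^2$ in $U$ is $\beta^2$, so $U$ leaves at most two possibilities for $\det A$.
If $b$ has the entries $1$ and $0$, then the second entry $v$ of any solution of \eqref{ode}
satisfies $v''=Uv+q$.
\end{remark}

\begin{reminder}\label{formal}
Let $\mathcal Q$ be the $\CC$-span of the powers of $t$ with positive rational exponent,
and let $\mathbb P$ be the field of Puiseux series in $t^{-1}$.
The \emph{ring of formal solutions at infinity}
\[
\cU=\bigoplus_{(\varphi,\lambda)\in\Gamma}e^{\varphi}t^{\lambda}\,\mathbb P[\log t],
\qquad\Gamma=\mathcal Q\oplus\CC/\QQ,
\]
is a differential domain graded by the $\QQ$-vector space $\Gamma$.
Its field of fractions has the constants $\CC$, and every homogeneous linear system over $\CC(t)$
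has a fundamental matrix over $\cU$; see \cite[Section~3.2]{PS}.
The derivation preserves each summand, so every such system has a basis of homogeneous solutions.
Each group homomorphism $\chi:\Gamma\to\CC^\times$ gives a differential automorphism of $\cU$ over
$\CC(t)$, which multiplies the summand of degree $\gamma$ by $\chi(\gamma)$.
\end{reminder}

\begin{lemma}\label{torus}
Call $A\in\cA$ \emph{ordinary} if $V_A$ has a basis $y_+,y_-$ such that for every
$\tau\in\CC^\times$ some element of $\Gal(E_A/L)$ maps $y_\pm$ to $\tau^{\pm1}y_\pm$.
The matrices that are not ordinary have codimension at least $3$ in $\cA$.
\end{lemma}

\begin{proof}
We fix a system with Picard--Vessiot field $L$. Let $\Gamma_L\subseteq\Gamma$ be the $\QQ$-span of
the degrees of its homogeneous solutions in $\cU$; this set is countable.
By the uniqueness of Picard--Vessiot extensions we may identify $E_A$ with the field generated by
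the formal solutions of this system and of $y'=Ay$.
By \eqref{wronski} a homogeneous basis of solutions of $y'=Ay$ has opposite degrees
$\pm\gamma$. If $\gamma\notin\Gamma_L$, then for every $\tau$ there is a character $\chi$ with
$\chi(\Gamma_L)=1$ and $\chi(\gamma)=\tau$, so that $A$ is ordinary.

Now let $\gamma\in\Gamma_L$. By \ref{scalar} the equation $v''=Uv$ has a non-zero homogeneous
solution of some degree $(\varphi,\lambda)\in\Gamma_L$.
The coefficient of the highest power of $\log t$ is again a solution, so we may assume
$v\in e^\varphi t^\lambda\mathbb P$. Then $\eta=v'/v\in\mathbb P$ satisfies
\[
U=\eta^2+\eta',\qquad\eta=\eta_0+o(t^{-1}),\qquad\eta_0=\varphi'+(\lambda+e)t^{-1}
\]
for some $e\in\QQ$. As $\deg U\le2$, we have $\eta=O(t)$, whence $U=\eta_0^2+\eta_0'+o(1)$.
So the polynomial $U$ is determined by $\eta_0$, for which there are only countably many
possibilities. By \ref{scalar} the same is true of $\det A$, and \ref{det} applies.
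\end{proof}

\begin{lemma}\label{alternative}
Let $A$ be ordinary. If $(A,b)$ has positive defect, then one of the following holds:
\begin{enumerate}
\item[(i)] the system \eqref{ode} has a polynomial solution;
\item[(ii)] there are $\psi,s\in\CC[t]$ and a column $\pi\in\CC[t]^2$ with coprime entries such
that $\pi'+\psi\pi=A\pi$ and $s'+\psi s=\det(\pi,b)$.
\end{enumerate}
If the defect is $2$, then $w_{A,b}$ is itself polynomial.
\end{lemma}

\begin{proof}
Put $E=E_A$, $G=\Gal(E/\CC(t))$ and $w=w_{A,b}$.
Let $\Lambda\subseteq V_A$ be the $G$-stable subspace of all $y$ such that $\det(y,b)$ has a
primitive in $E$. By \eqref{wronski}, $E(w)$ is generated over $E$ by the two primitives
$\det(y_\pm,w)$ of $\det(y_\pm,b)$. If the defect is positive, they are algebraically dependent
over $E$. Ostrowski's theorem~\cite{Kol} states that, in an extension without new constants, some
non-trivial constant linear combination of algebraically dependent primitives lies in the base
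field. Hence $\Lambda\ne0$.

Let $\iota\in\Gal(E/L)$ act as $-1$ on $V_A$. It is a central involution of $G$, because an element
of $G$ is determined by its actions on $L$ and on $V_A$.
For $y\in\Lambda$ there is exactly one primitive $e_y\in E$ of $\det(y,b)$ with $\iota(e_y)=-e_y$.
By uniqueness the map $y\mapsto e_y$ is linear and $G$-equivariant.

If $\Lambda=V_A$, let $w_*\in E^2$ be the column with $\det(y,w_*)=e_y$ for all $y\in V_A$.
It is $G$-invariant, hence rational, and it solves \eqref{ode} by \eqref{wronski}.
As $A$ and $b$ have no finite poles, $w_*$ is polynomial. This is (i).

If $\Lambda=\CC y$, then $G$ acts on $y$ and on $e_y$ by the same character.
So $y=\theta\pi$ and $e_y=\theta s$, where $\pi$ has coprime polynomial entries and where $s$ and
$\psi=\theta'/\theta$ are rational. The two equations in (ii) follow. The first shows that $\psi$
is a polynomial, and then the second shows that $s$ is a polynomial.

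Finally let $w$ be algebraic over $L$. The normalized trace of $\det(y,w)$ down to $E$ is a
primitive of $\det(y,b)$, so $\Lambda=V_A$. The element $w-w_*$ of $V_A$ is algebraic over $L$ and
therefore has a finite orbit under $\Gal(E/L)$. Since $A$ is ordinary, $w=w_*$.
\end{proof}

\begin{proposition}\label{one system}
The pairs $(A,b)$ of positive defect have codimension at least $2$ in $\cB$,
and those of defect $2$ have codimension at least $3$.
\end{proposition}

\begin{proof}
By \ref{torus} we need consider only ordinary $A$. The conditions in \ref{alternative} define
countable unions of constructible sets, as one sees by bounding the degrees of the polynomials
involved. So we may estimate their dimensions by fibres over~$\cA$.

We begin with positive defect. The matrices with constant determinant have codimension at least $2$
by \ref{det}. Two cases remain.

\emph{Case $\deg\det A=1$.} Such $A$ lie on the hypersurface $\det A_1=0$.
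In the notation of \ref{scalar} we have $\beta=0$, $q\ne0$ and $\deg U=1$.
Condition (ii) would give a solution $e^{\int\psi}\pi$ of $y'=Ay$. Its second entry $v$ is non-zero
because $q\ne0$, and so $U=\eta^2+\eta'$ with $\eta=v'/v$ rational.
But a polynomial of this form is zero or of even degree. So (ii) never holds.
The columns $b$ satisfying (i) form a linear subspace. It is proper by \ref{scalar}, since
$v''=Uv+q$ has no polynomial solution. Altogether we get codimension at least $2$.

\emph{Case $\deg\det A=2$.} Now $A_1$ is invertible, so the map $w\mapsto w'-Aw$ raises the degree
of every non-zero polynomial column by exactly one. Thus (i) means $b\in A\,\CC^2$, which has
codimension $2$.

Suppose that (ii) holds. We diagonalize $A_1$ and order the basis so that the second entry $\pi_2$
of $\pi$ is non-zero. By \ref{scalar},
\[
U\pi_2=\pi_2''+2\psi\pi_2'+(\psi^2+\psi')\pi_2.
\]
As $\deg U=2$, it follows that $\deg\psi=1$ and $U=\psi^2+(2\deg\pi_2+1)\psi'$, and so
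$\beta=\pm\psi'$. Hence $-\det A=\psi^2+l\psi'$ with $l\in\ZZ$.
For each $l$ these polynomials depend on two parameters, so the matrices $A$ in question have
codimension at least $1$ by \ref{det}.

Fix such an $A$. If $e^{\int\psi}\pi$ and $e^{\int\tilde\psi}\tilde\pi$ are independent solutions,
then their determinant is constant and $\tilde\psi=-\psi$. As $\psi\ne0$, there are at most two
pairs $(\psi,\pi)$ up to scaling of $\pi$. For each of them, (ii) is the linear condition
$\det(\pi,b)\in J$ on $b$, where $J=\{s'+\psi s\mid s\in\CC[t]\}$.
We claim that it fails for some constant $b$. Indeed, by induction on the degree every polynomial
column has the form $b+w'-Aw$ with $b$ constant and $w$ polynomial, and $\det(\pi,w'-Aw)\in J$ by
\eqref{wronski}. If the claim were false, then $J=\CC[t]$, the entries of $\pi$ being coprime.
But $1\notin J$ because $\deg\psi=1$. So (ii) too has codimension at least $2$.

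We turn to defect $2$, where $w_{A,b}$ is polynomial. If $A_1$ is invertible, then $w_{A,b}$ is
constant, hence zero, and $b=0$; this has codimension $4$.
Otherwise $A$ lies on a hypersurface, and it suffices to show that the linear space of all $b$ with
polynomial $w_{A,b}$ has codimension at least $2$. Let $c\in\CC^2$ and suppose that $b=Ac$ lies in
this space. Then $w_{A,b}+c$ is a polynomial element of $V_A$. It vanishes because $A$ is ordinary,
and its value at $0$ is $c$. So $c=0$, and we are done.
\end{proof}

\begin{corollary}\label{many systems}
Let $C\subseteq\cB^l$ be an irreducible closed subvariety of codimension~$c$.
Then $C$ has a point whose $l$ solutions $w_1,\ldots,w_l$ satisfy
\[
\trdeg_{\CC(t)}\CC(t)(w_1,\ldots,w_l)\ge2l-\max\{c-1,0\}.
\]
\end{corollary}

\begin{proof}
For $0\le i\le l$ let $C_i\subseteq\cB^i$ be the closure of the projection of $C$ to the first $i$
factors. For $i\ge1$ put $c_i=10-\dim C_i+\dim C_{i-1}$. Then $c_i\ge0$ and $\sum c_i=c$.
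Starting from $O_l=C$, we choose dense open sets $O_{i-1}\subseteq C_{i-1}$ contained in the
projection of $O_i$.

We construct the point coordinate by coordinate. Suppose that a point of $O_{i-1}$ has been chosen.
Let $L\subseteq\CC((t))$ be generated over $\CC(t)$ by all solutions of its $i-1$ systems
\eqref{ode}. This is a Picard--Vessiot extension, since each system amounts to a homogeneous one of
rank $3$. The fibre of $O_i$ over our point is a non-empty locally closed subset of $\cB$ of
codimension at most $c_i$. By \ref{one system} it contains a pair whose defect over $L$ is at most
$\max\{c_i-1,0\}$, and we take this pair as the next coordinate.
In the end the transcendence degree is at least $2l-\sum_i\max\{c_i-1,0\}$, which gives the claim.
\end{proof}

\section{Trajectories of Cubic Hamiltonians}\label{sec3}

\noindent
Let $\cP$ be the affine space of the polynomials of degree at most $3$ in $X,Y$.
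Its dimension is $m_0=\binom{2n+3}{3}$.

\begin{definition}\label{sigma}
Let $0\le d\le2n-2$ and $j\in\NN$. We denote by $\Sigma_{d,j}\subseteq\cP\times\mathbb A^{2n}$
the set of the pairs $(f,x)$ such that $f(x)=0$ and such that the matrix
\[
\bigl(H_f^{\,i}(Z^\alpha)(x)\bigr)_{i\in\NN_0,\ |\alpha|\le j}
\]
has rank less than $\binom{j+d+1}{d+1}$.
It is the closed set defined over $\QQ$ by $f(x)$ and by the minors of this size.
So its dimension is the same over all fields of characteristic~$0$.
\end{definition}

\begin{remark}\label{trajectory}
The \emph{trajectory} of a complex point $(f,x)$ is the ring homomorphism
\[
\gamma:\CC[X,Y]\to\CC[[t]],\qquad g\mapsto\sum_{i\ge0}H_f^{\,i}(g)(x)\,\frac{t^i}{i!}.
\]
It satisfies $\gamma(g)'=\gamma(H_f(g))$.
If $(f,x)\in\Sigma_{d,j}$, then the image of $\gamma$ has transcendence degree at most $d$ over
$\CC$. Otherwise $d+1$ of the indeterminates would have algebraically independent images, and the
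$\binom{j+d+1}{d+1}$ monomials of degree at most $j$ in them would give independent columns.
\end{remark}

\begin{theorem}\label{bound}
One has $\dim\Sigma_{d,j}<m_0+d$.
\end{theorem}

\begin{proof}
We work over $\CC$ and put $c=2n-1-d$, so that $1\le c\le2n-1$.
The set $\Sigma_{d,j}$ is stable under translations, linear symplectic maps and dilations of
$\mathbb A^{2n}$, and under scaling of $f$. Indeed, these operations preserve the polynomials of
degree at most $j$ and respect $H_f$ up to a non-zero constant factor.

By translation, $\Sigma_{d,j}\cong\Sigma^0\times\mathbb A^{2n}$, where $\Sigma^0$ is the fibre over
$x=0$. It is closed in the hyperplane $\cP_0=\{f\in\cP\mid f(0)=0\}$.
It suffices to show that $\Sigma^0$ has codimension at least $c+1$ in $\cP_0$, for then
$\dim\Sigma_{d,j}\le m_0-c-2+2n=m_0+d-1$.

Suppose that an irreducible component $T$ of $\Sigma^0$ has codimension at most $c$ in $\cP_0$.
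It is stable under the connected groups of linear symplectic maps, dilations and scalings.
As $c<2n$, it contains a polynomial with non-zero linear part. The symplectic group is transitive
on non-zero linear forms, so $T$ contains a polynomial $f$ with linear part $Y_1$.
Then $T$ contains $\varepsilon^{-1}f(\varepsilon X,\varepsilon Y)$ for all $\varepsilon\ne0$,
and hence also the limit $Y_1$.

For $(A,b)\in\cB$, with $A=\left(\begin{smallmatrix}a&p\\q&-a\end{smallmatrix}\right)$ and with
$b_1,b_2$ the entries of $b$, we put
\[
g_{A,b}(t,x,y)=a(t)xy+\tfrac12p(t)y^2-\tfrac12q(t)x^2+b_1(t)y-b_2(t)x.
\]
This polynomial has degree at most $3$. We identify $\cB^{n-1}$ with an affine subspace of $\cP_0$
through $Y_1$ by
\[
\bigl(A^{(i)},b^{(i)}\bigr)_{2\le i\le n}\longmapsto
f=Y_1+\sum_{i=2}^ng_{A^{(i)},b^{(i)}}(X_1,X_i,Y_i).
\]
The trajectory of $(f,0)$ maps $X_1$ to $t$, and it maps $(X_i,Y_i)$ to $w_{A^{(i)},b^{(i)}}$ for
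$i\ge2$.

The intersection $T\cap\cB^{n-1}$ is not empty, so it has a component of codimension at most $c$
in $\cB^{n-1}$. By \ref{many systems} this component has a point whose trajectory has
transcendence degree at least $1+2(n-1)-(c-1)=d+1$ over $\CC$. This contradicts \ref{trajectory}.
\end{proof}

\section{Simple Modules over Weyl Algebras}\label{sec4}

\noindent
We first exclude quotients of small dimension. For this a scalar perturbation suffices.
We write $I$ for the identity matrix.

\begin{theorem}\label{small}
Let $P$ be an $r\times r$ matrix over $W_k$. Let $a_\alpha$, $|\alpha|\le3$, be indeterminates,
and put $\kappa=k(a_\alpha\mid|\alpha|\le3)$ and $\rho=\sum a_\alpha z^\alpha$.
Then every non-zero quotient of the $W_\kappa$-module $\coker(P+\rho I)$ has Gelfand--Kirillov
dimension at least $2n-1$.
\end{theorem}

\begin{proof}
Suppose that $N\ne0$ is a quotient of dimension $d\le2n-2$. It is generated by the entries
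$u_\mu$ of a column $u$ with $\rho u=-Pu$.
We choose an integer $D>\max\{3,\deg P+2\}$ and apply \ref{filtration} to $S=k[a_\alpha]$,
giving $a_\alpha$ the weight $D-|\alpha|$.
Then $\rho\in\Fi_D\cW$ has the class $f=\sum a_\alpha Z^\alpha$, while the entries of $P$ lie in
$\Fi_{D-3}\cW$. We identify $\Spec S[X,Y]$ with $\cP\times\mathbb A^{2n}$.

The $\kappa$-span of the columns $z^\alpha u$ with $|\alpha|\le j$ has dimension $O(j^d)$.
We fix $j$ so large that this dimension is less than $h=\binom{j+d+1}{d+1}$.
We put $\cN=\sum_\mu\cW u_\mu$ and claim that
\begin{equation}\label{inclusion}
\cV(\cN)\subseteq\Sigma_{d,j}.
\end{equation}
This will be a contradiction, since $\dim\cV(\cN)\ge m_0+d>\dim\Sigma_{d,j}$ by \ref{growth}
and~\ref{bound}.

If the $u_\mu$ are placed in degree $0$, then the relation $\rho u=-Pu$ shows that $f$ annihilates
$\Gr\cN$. So $f$ vanishes on $\cV(\cN)$. It remains to treat a minor
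\[
\Delta=\det\bigl(H_f^{\,i_p}(Z^{\alpha_l})\bigr)_{1\le p,l\le h},\qquad|\alpha_l|\le j.
\]

For an $r\times r$ matrix $T$ over $\cW$ put $\delta(T)=\rho T-T\rho-TP$.
Then $\delta(T)u=\rho Tu$. If $T$ has entries in $\Fi_e\cW$ and the class $gI$ in degree $e$,
then by \ref{filtration} the matrix $\delta(T)$ has entries in $\Fi_{e+D-2}\cW$ and the class
$H_f(g)I$ in that degree. Hence $\delta^i(z^\alpha I)$ has the class $H_f^{\,i}(Z^\alpha)I$ in
degree $|\alpha|+i(D-2)$.

By the choice of $j$ there are $s_1,\ldots,s_h\in S$, not all zero, with
$\sum_ls_lz^{\alpha_l}u=0$. We multiply by $\rho^i$ and use that the $s_l$ are central. This gives
\begin{equation}\label{relations}
\sum_{l=1}^h\delta^i(z^{\alpha_l}I)\,s_lu=0\qquad\text{for all }i\in\NN_0.
\end{equation}
Let $\cN'$ be the $\cW$-submodule of $N$ generated by the elements $v_{l\mu}=s_lu_\mu$.
We give it the good filtration of \ref{variety} in which $v_{l\mu}$ is placed in degree
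$-|\alpha_l|$, and we denote by $\overline v_{l\mu}$ the class of $v_{l\mu}$ in that degree.
Reading \eqref{relations} in degree $i(D-2)$, we obtain
\[
\sum_{l=1}^hH_f^{\,i}(Z^{\alpha_l})\,\overline v_{l\mu}=0\qquad\text{for all $i$ and $\mu$}.
\]
By Cramer's rule $\Delta$ annihilates the generators $\overline v_{l\mu}$ of $\Gr\cN'$,
so $\Delta$ vanishes on $\cV(\cN')$. On the other hand, multiplication by a non-zero $s_l$ embeds
$\cN$ in $\cN'$, because $N$ is a vector space over $\kappa$.
Thus $\cV(\cN)\subseteq\cV(\cN')$ by \ref{variety}, and \eqref{inclusion} follows.
\end{proof}

\begin{lemma}\label{determinantal}
Let $S$ be the polynomial ring over $k$ in the indeterminates $a_{\mu\nu\alpha}$, where
$1\le\mu,\nu\le r$ and $|\alpha|\le3$. Let $f$ be the matrix over $S[X,Y]$ with the entries
$\sum_\alpha a_{\mu\nu\alpha}Z^\alpha$, and put $B=S[X,Y]/(\det f)$. Then:
\begin{enumerate}
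\item[(a)] $B$ is a domain containing $S$, the $B$-module $\coker f$ is torsion-free of rank one,
and $\End_B(\coker f)=B$;
\item[(b)] every element of $B$ that is algebraic over $S$ lies in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entries of $f$ may replace the $a_{\mu\nu0}$ as indeterminates of $S[X,Y]$.
So $\det f$ is a generic determinant, and $B$ is a normal domain. It contains $S$ because $\det f$
has positive degree in $X,Y$. Multiplication by the adjugate of $f$ embeds $\coker f$ in $B^r$,
and $f$ has rank $r-1$ over $B$. So $\coker f$ is torsion-free of rank one. Each of its
endomorphisms is then the multiplication by a fraction that is integral over $B$, hence lies in~$B$.

(b) Specialize $f$ to $X_1^3I+C$, where $C$ has the non-zero entries of the matrix of an $r$-cycle,
one of them equal to $X_2^2Y_1$ and the others equal to $X_2^3$.
The determinant becomes $X_1^{3r}\pm X_2^{3r-1}Y_1$, which is absolutely irreducible and of the
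full degree $3r$. These are open conditions, so $\det f$ is absolutely irreducible over the field of
fractions $\kappa$ of $S$. Therefore $\kappa$ is algebraically closed in the field of fractions
of~$B$.

So an element of $B$ that is algebraic over $S$ has the form $s_1/s_2$ with $s_1,s_2\in S$ coprime.
Then $s_1$ vanishes at every zero of $s_2$ in the image of $\Spec B\to\Spec S$.
Outside this image $\det f$ is constant in $X,Y$, so its coefficients of $X_1^{3r}$ and of
$X_2^{3r}$ vanish there. They are generic determinants in disjoint sets of indeterminates.
Thus the complement of the image has codimension at least $2$, and $s_2$ is a unit.
\end{proof}

\begin{main}\label{main}
Let $k\subseteq K$ be fields of characteristic $0$, let $n\ge2$, and let $P$ be an $r\times r$
matrix over $W_k$. Let $R$ be the $r\times r$ matrix with the entries
$\sum_{|\alpha|\le3}a_{\mu\nu\alpha}z^\alpha$, where the $a_{\mu\nu\alpha}\in K$ are algebraically
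independent over $k$. Then $W_K^r/W_K^r(P+R)$ is a simple $W_K$-module of Gelfand--Kirillov
dimension $2n-1$.
\end{main}

\begin{proof}
Let $S$, $f$, $B$ be as in \ref{determinantal}, let $\kappa\subseteq K$ be the field of fractions
of $S$, and put $m=r^2m_0$. We choose $D>\max\{3,\deg P\}$ and filter $\cW=S\otimes_kW_k$ by giving
$a_{\mu\nu\alpha}$ the weight $D-|\alpha|$. Put
\[
\cM=\cW^r/\cW^r(P+R),\qquad M=\kappa\otimes_S\cM.
\]
By \ref{graded} we have $\Gr\cM=\coker f$. By \ref{determinantal}(a) this module is non-zero and
has no $S$-torsion. Hence the same holds for $\cM$, and $0\ne\cM\subseteq M$.

First we show that $M$ is simple. Let $\rho$ be the first diagonal entry of $R$, and let $k'$ be
generated over $k$ by the coefficients of $R-\rho I$.
The coefficients of $\rho$ are algebraically independent over $k'$ and generate $\kappa$ over $k'$.
So \ref{small}, applied over $k'$ to $P+R-\rho I$, shows that every non-zero quotient $N$ of $M$
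has $\GKdim N\ge2n-1$. Let $\cN$ be the image of $\cM$ in $N$. By \ref{growth},
\[
m+2n-1\le m+\GKdim N\le\dim\cV(\cN)\le\dim B=m+2n-1.
\]
In particular $\GKdim M=2n-1$. If $M\to N$ had a non-zero kernel, then so would $\cM\to\cN$.
Then $\Gr\cN$ would be a proper quotient of $\coker f$, hence a torsion module over $B$, and the
last inequality would be strict. So $M$ is simple.

Next we show that $\End(M)=\kappa$. After multiplication by a non-zero element of $S$, an
endomorphism of $M$ preserves $\cM$. So let $\phi\ne0$ be an endomorphism of $\cM$.
Let $e\ge0$ be least such that $\phi$ maps the canonical generators into $\Fi_e\cM$.
Then $\phi$ induces a non-zero endomorphism of degree $e$ of $\Gr\cM$, which by
\ref{determinantal}(a) is a homogeneous element $\overline\phi\in B$.
As $B$ is a domain, $\phi\mapsto\overline\phi$ is multiplicative.

By Quillen's lemma~\cite{Qui}, every endomorphism of a simple $W_\kappa$-module is algebraic over
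$\kappa$. So $\sum_is_i\phi^i=0$ with $s_i\in S$ not all zero.
The terms of greatest degree in this relation show that $\overline\phi$ is algebraic over $S$.
By \ref{determinantal}(b) we get $\overline\phi\in S$.
The endomorphism $\phi-\overline\phi$ is zero or has a smaller $e$.
By induction $\phi\in S$, as required.

A simple $W_\kappa$-module with endomorphism ring $\kappa$ remains simple under every extension of
$\kappa$, by the density theorem, and its Gelfand--Kirillov dimension does not change.
It remains to note that $W_K^r/W_K^r(P+R)=K\otimes_\kappa M$.
\end{proof}

\begin{remark}\label{sharp}
The degree $3$ is optimal. Let $K=\CC$, $r=1$ and $P=0$.
An affine symplectic change of generators turns a generic operator of degree $2$ into
$c+\sum_i\lambda_i\xi_i\partial_i$ with all $\lambda_i\ne0$.
This operator annihilates the function $x_1^{-c/\lambda_1}$. So its cokernel has a non-zero
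holonomic quotient and is not simple.
\end{remark}

\section{Application 1: Classification of Characteristic Varieties}\label{sec5}

\noindent
In this section $K$ has infinite transcendence degree over $\QQ$, for instance $K=\mathbb R$ or
$K=\CC$, and $W=W_K$. So for every $P$ there is a matrix $R$ as in \ref{main}.
For $\omega\in\Omega$ we put $\|\omega\|=\max_i\omega_i$.
The entries of $R$ have $\omega$-degree $3\|\omega\|$.

\begin{theorem}\label{symbols}
Let $\omega\in\Omega$. Let $F$ be a square matrix over $K[X,Y]$ with $\det F\ne0$ whose entries are
$\omega$-homogeneous of a common degree $e>3\|\omega\|$.
Then there is a simple $W$-module $M$ with a good $\omega$-filtration such that
$\Gr^\omega M\cong\coker F$.

In particular, every non-zero form of degree at least $4$ is the symbol by total degree of an
operator that generates a maximal left ideal.
\end{theorem}

\begin{proof}
We obtain a matrix $P$ from $F$ by replacing each $Z^\alpha$ with $z^\alpha$.
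The class of $P+R$ in $\omega$-degree $e$ is $F$.
So $M=\coker(P+R)$ has the required properties by \ref{graded} and \ref{main}.
\end{proof}

\begin{reminder}\label{pure}
Let $M$ be a finitely generated $W$-module and let $\omega\in\Omega$.
Then $\dim\cV^\omega(M)=\GKdim M$, see \cite[Theorem~5.6]{Bol}.
If $M$ is simple, then all irreducible components of $\cV^\omega(M)$ have this dimension.
This is Gabber's equidimensionality theorem, see \cite[Appendix~IV]{Bjo} and \cite{Smi}.
\end{reminder}

\begin{theorem}\label{classification}
Let $\omega\in\Omega$. A closed subset of $\Spec K[X,Y]$ is the $\omega$-characteristic variety of a
simple module of Gelfand--Kirillov dimension $2n-1$ if and only if it equals $\Var(F)$ for some
non-zero $\omega$-homogeneous polynomial $F$ of positive $\omega$-degree.
\end{theorem}

\begin{proof}
Given $F$, we apply \ref{symbols} to a sufficiently high power of $F$.

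Conversely, let $M$ be simple of dimension $2n-1$. By \ref{pure} the radical of the homogeneous
ideal $(0:\Gr^\omega M)$ is principal. So $\cV^\omega(M)=\Var(F)$ with $F$ non-constant and
$\omega$-homogeneous. Suppose that $F$ has $\omega$-degree $0$.
For each $i$ at most one of $X_i$ and $Y_i$ has weight $0$.
After substitutions $(\xi_i,\partial_i)\mapsto(\partial_i,-\xi_i)$, which permute the weights, we
may therefore assume $F\in K[X]$.

A power of $F(\xi)$ lowers a good filtration of $M$, so $F(\xi)$ acts locally nilpotently.
Hence some irreducible factor $g$ of $F$ has $g(\xi)u=0$ for some $u\ne0$, and $M$ is a quotient of
$W/Wg(\xi)$. For the filtration by order, the graded module of $W/Wg(\xi)$ is the domain
$K[X,Y]/(g)$. So all proper quotients have dimension less than $2n-1$ by \ref{pure}, and
$M\cong W/Wg(\xi)$. Since $n\ge2$, there is a maximal ideal $\mathfrak m$ of $K[\xi]$ that strictly
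contains $K[\xi]g(\xi)$. As $W$ is a free right $K[\xi]$-module, we get
$Wg(\xi)\subsetneq W\mathfrak m\subsetneq W$, a contradiction.
\end{proof}

\noindent
Recall from \cite[Definition~4.2]{Bol} that the critical cone $\mathcal C^\omega(M)$ is defined by
the leading forms, by total degree, of the polynomials in $(0:\Gr^\omega M)$.

\begin{theorem}\label{all weights}
Let $F\in K[X,Y]$ be a polynomial in which all $2n$ indeterminates occur.
Then there is a simple $W$-module $M$ such that for all $\omega\in\Omega$
\[
\cV^\omega(M)=\Var(\tau^\omega(F)),\qquad
\mathcal C^\omega(M)=\Var\bigl(\tau^{(1,\ldots,1)}(\tau^\omega(F))\bigr).
\]
\end{theorem}

\begin{proof}
We obtain $P$ from $F^4$ by replacing each $Z^\alpha$ with $z^\alpha$, and put $M=W/W(P+R)$.
For every $\omega$ we have $\deg^\omega P\ge4\|\omega\|>\deg^\omega R$.
So $\Gr^\omega M=K[X,Y]/(\tau^\omega(F)^4)$ by \ref{graded}, and $M$ is simple by \ref{main}.
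\end{proof}

\section{Application 2: Deformations and Solutions}\label{sec6}

\noindent
In this section $W=W_\CC$.

\begin{theorem}\label{deformation}
Let $M$ be a finitely generated torsion $W$-module of projective dimension one.
There is a finitely generated $W[s]$-module $\cM$, on which $s$ acts injectively, such that
$\cM/s\cM\cong M$ and such that $\cM/(s-c)\cM$ is simple for all but countably many $c\in\CC$.
\end{theorem}

\begin{proof}
The kernel of an epimorphism $W^r\to M$ with $r\ge2$ is projective of rank $r$.
Projective $W$-modules of rank at least $2$ are free, see \cite[Theorem~3.6]{Sta1}.
So $M\cong\coker P$ for an $r\times r$ matrix $P$ that acts injectively on rows.
We choose a finitely generated field of definition $k$ of $P$ and a matrix $R$ as in \ref{main},
and put $\cM=\coker(P+sR)$ over $W[s]$.
If $sT=T'(P+sR)$ for rows $T$ and $T'$, then $T'|_{s=0}P=0$, so $s$ divides $T'$.
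Hence $s$ acts injectively on $\cM$.
All but countably many $c$ are transcendental over $k(a_{\mu\nu\alpha})$, and for these
\ref{main} applies to $P+cR$.
\end{proof}

\begin{corollary}\label{solutions}
Let $P$ and $R$ be as in \ref{main}, with $K=\CC$. Let $u\ne0$ be a column with $(P+R)u=0$ and with
entries in any $W$-module, for instance in a space of holomorphic functions, of formal power series
or of distributions. Then every row $T\in W^r$ with $Tu=0$ lies in $W^r(P+R)$, and no non-zero
entry of $u$ is holonomic.
\end{corollary}

\begin{proof}
The homomorphism $T\mapsto Tu$ is non-zero on the simple module $\coker(P+R)$, hence injective.
So each non-zero entry of $u$ generates a module of dimension $2n-1>n$.
\end{proof}

\begin{question}
Our method leaves three points open.
(1)~Is every non-zero cubic form the symbol of an operator that generates a maximal left ideal?
More strongly, does a generic perturbation of degree $2$ suffice whenever $r=1$ and $\deg P\ge3$?
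(2)~If $P$ has rational coefficients, can $R$ be chosen with rational coefficients?
(3)~For $n\ge3$, what is the analogue of \ref{classification} in the dimensions strictly between
$n$ and $2n-1$?
\end{question}

\end{document}
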